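\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ut}{\tilde{U}}
\newcommand{\Bt}{\tilde{B}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\sc Convex polytopes and quasilattices\\ in action-angle coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

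\begin{document}
\maketitle

\begin{abstract}
Battaglia proved that the symplectic quotient attached to an arbitrary convex
polytope and a quasilattice is a compact space stratified by symplectic
quasifolds, with a moment mapping onto the polytope. We give a short,
self-contained proof. The quotient is written as the product of the polytope
with a vector space, modulo translations. Spaces of this form include their own
links, so one chart formula serves for all strata of all links, and the
recursive conditions for a stratification follow by induction on dimension.
\end{abstract}

\medskip
{\small 2020 \textit{Mathematics Subject Classification.} Primary: 53D20.
Secondary: 53D05, 32S60, 52B20.}

\section*{Introduction}

Let $\D$ be an $n$-dimensional convex polytope in the dual of an $n$-dimensional
real vector space $\dd$. When $\D$ is simple and unimodular for some lattice,
Delzant \cite{delzant} realizes it as the moment image of a symplectic toric
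manifold, obtained by reduction from a complex vector space. Prato \cite{prato}
carries out this reduction for every simple polytope. The lattice is replaced by
a quasilattice $Q$, the torus by the quasitorus $D=\dd/Q$, and the reduced space
is a quasifold: locally it is the quotient of a manifold by a discrete group
whose orbits need not be closed.

Battaglia \cite{battaglia}, following an announcement with Prato \cite{bp},
treats polytopes that are neither simple nor rational. Her theorem says that,
for every choice of inward normals to $\D$ and of a quasilattice containing
them, the reduced space $M$ is compact and stratified by symplectic quasifolds.
The quasitorus $D$ acts on $M$ continuously and effectively, and there is a
continuous mapping $\Phi\colon M\to\dd^*$ with image $\D$. On each stratum the
action is smooth and Hamiltonian, with moment mapping $\Phi$. The purpose of
this paper is to prove this theorem, with the same spaces, strata and symplectic
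forms, by a simpler argument. The complete statement is Theorem~\ref{main}.

The proof in \cite{battaglia} works with slices for a nonclosed subgroup $N$ of
a torus. It needs structure lemmas for $N$ and its stabilizers, and a
subsequence argument to show that the slice mappings are closed. Charts are
built separately for the regular stratum, for the singular strata and for the
strata of the links. A second local model, along chains of singular faces,
handles links of links. We remove $N$ at the outset by writing
\[
M=(\D\times\dd)/\!\sim,\qquad
(\mu,x)\sim(\mu,x')\iff x-x'\in Q+\dd_\mu ,
\]
where $\dd_\mu$ is spanned by the normals to the facets through $\mu$. This
formula does not require the polytope to lie in $\dd^*$, or to have the
dimension of $\dd$. Once these requirements are dropped, a link is a space of
the same kind, over a polytope of smaller dimension, and links of links need no
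further argument. In the coordinates $(\mu,x)$, moreover, every change of charts
is the identity, the symplectic form is constant, and the conical local model is
\[
(v,s,t,\xi,x)\longmapsto(v+t\xi,\ s+x).
\]
Each homeomorphism we need is verified by comparing the fibres of two quotient
mappings.

Several ingredients are borrowed. For a lattice, the description of a toric
variety as a polytope times a torus, with subtori collapsed, is due to
MacPherson and to Jurkiewicz (see \cite{jurkiewicz} and \cite[\S4.1]{fulton}).
Davis and Januszkiewicz \cite{dj} allowed labels other than the normals. In that
topological setting, Banagl and Ghaed Sharaf \cite{bg} describe the links of
toric varieties over face figures. Koike and Kuroki \cite{kk} study a class of
torus spaces that is closed under taking links, in which base and torus may have
different dimensions. These works concern Hausdorff spaces and honest tori, as
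does the general stratification theorem for symplectic quotients of Sjamaar and
Lerman \cite{sl}. Our charts are explicit versions of those in the proof of
\cite[Theorem~3.1]{prato}, written with the equations of symplectic cutting
\cite{lerman,kl}. For action-angle coordinates on toric manifolds see
\cite{guillemin}. The transversal polytope of Section~\ref{sec:local} is already
used in \cite{battaglia}, and also in its complex counterpart \cite{complex}.
Our contribution is to assemble these ideas into a proof of the nonrational
theorem, including its smooth and symplectic parts. We take only definitions
from \cite{battaglia,prato}; the results we quote are standard facts on quotient
topologies.

Sections~\ref{sec:quasifolds} and~\ref{sec:stratified} contain the definitions.
Section~\ref{sec:construction} identifies the reduced space with the quotient
displayed above, and Section~\ref{sec:notation} sets up notation for the charts.
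The strata and their symplectic forms are treated in Section~\ref{sec:strata},
and the way they fit together in Section~\ref{sec:local}. One example
accompanies the argument.

\section{Background on quasifolds}\label{sec:quasifolds}

The notions in this section are Prato's \cite{prato}, in the form used in
\cite{battaglia}. Compact spaces are not assumed to be Hausdorff.

\begin{defn}[Model, submodel]
A \emph{model} is the orbit space $\Ut/\G$ of a smooth action of a discrete
group on a connected, simply connected manifold, such that the points with
trivial stabilizer form a connected dense set. If all these conditions hold
except simple connectivity, we regard $\Ut/\G$ as a model by passing to the
universal cover of $\Ut$ and the group of all lifts of elements of $\G$. An open
subset of a model is a \emph{submodel} if its preimage in $\Ut$ yields a model
in this way. A mapping of models is \emph{smooth} if it has a smooth lift to the
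simply connected manifolds. It is a \emph{diffeomorphism} if it is bijective and
has a lift that is a diffeomorphism.
\end{defn}

\begin{defn}[Quasifold]
A $k$-dimensional \emph{chart} on a topological space is a homeomorphism from a
model $\Ut/\G$, with $\Ut$ open in $\R^k$, onto an open subset. Two charts that
meet are \emph{compatible} if their overlap is a submodel of each and the change
of charts is a diffeomorphism of models. A covering by compatible charts,
completed to a maximal one, makes the space a \emph{quasifold}. Smooth mappings
and diffeomorphisms of quasifolds are defined in charts. A (symplectic)
\emph{form} consists of a $\G$-invariant (symplectic) form on each $\Ut$, these
forms being matched by the lifts of the changes of charts.
\end{defn}

\begin{defn}[Quasitorus, Hamiltonian action]
A \emph{quasilattice} in a real vector space $\dd$ is a finitely generated
subgroup $Q$ that spans $\dd$. The group $D=\dd/Q$, a quasifold with one chart,
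is a \emph{quasitorus}. A smooth action of $D$ on a symplectic quasifold is
\emph{Hamiltonian}, with \emph{moment mapping} $\Phi$, if it preserves the form
$\omega$ and $\Phi$ is a smooth invariant mapping to $\dd^*$ with
$\iota_X\omega=d\langle\Phi,X\rangle$ for all $X\in\dd$. Here $\iota_X$ is
contraction, in charts, with the vector field generated by $X$.
\end{defn}

\begin{remark}\label{top}
We use the following facts on quotient mappings \cite[\S\S2.4, 3.3,
3.7]{engelking}.
\begin{enumerate}
\item[(a)] Open or closed continuous surjections, and compositions of quotient
mappings, are quotient mappings. In particular this holds for proper continuous
surjections of metrizable spaces, which are closed.
\item[(b)] A quotient mapping remains one when restricted to the preimage of a
locally closed set.
\item[(c)] (Whitehead) If $f$ is a quotient mapping and $Y$ is locally compact
Hausdorff, then $f\times\id_Y$ is a quotient mapping.
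\item[(d)] Two quotient mappings with the same source and the same fibres induce
a homeomorphism between their targets.
\end{enumerate}
\end{remark}

\section{Spaces stratified by quasifolds}\label{sec:stratified}

The definitions of this section are those of \cite[\S2]{battaglia}.

\begin{defn}\label{decomp}
A \emph{decomposition by quasifolds} of a space $M$ is a partition into locally
closed, connected quasifolds $\T_F$, the \emph{pieces}, indexed by a finite
partially ordered set, such that
\[
\T_F\cap\overline{\T_G}\ne\emptyset\iff\T_F\subseteq\overline{\T_G}\iff F\le G .
\]
There must be a maximal index whose piece is open and dense. That piece is
called \emph{regular}, and its dimension is the dimension of $M$. The other
pieces are called \emph{singular}.
\end{defn}

For a compact decomposed space $L$, the cone $C(L)$ is $[0,1)\times L$ with
$\{0\}\times L$ collapsed to a point. Suppose that $B=\Bt/\G$ is a model on which
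$\G$ acts freely, and that $\G$ also acts on $L$, preserving each piece. The
\emph{twisted product} $(\Bt\times C(L))/\G$ is then partitioned into $B$ and
the sets $(\Bt\times(0,1)\times\mathcal L)/\G$, where $\mathcal L$ runs over the
pieces of $L$.

\begin{defn}\label{strat}
A decomposition of a compact $m$-dimensional space $M$ is a \emph{stratification
by quasifolds} if, for every point of a singular piece $\T$ of dimension $r$,
the following hold.
\begin{enumerate}
\item[(i)] The point has an open neighbourhood $U$ in $M$, and lies in a
submodel $B=\Bt/\G$ of a chart of $\T$ with $\G$ acting freely. There is a
compact decomposed space $L$ of dimension $m-r-1$, the \emph{link}, with an
action of $\G$ preserving its pieces. The pieces of $(\Bt\times C(L))/\G$ are
quasifolds, and there is a homeomorphism $h\colon(\Bt\times C(L))/\G\to U$ that
maps each of them diffeomorphically onto the corresponding piece of $U$.
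\item[(ii)] The decomposition of $L$ is, recursively, a stratification by
quasifolds.
\end{enumerate}
\end{defn}

\section{The construction}\label{sec:construction}

Choose inward normals $X_1,\dots,X_d\in\dd$ to the facets of $\D$, so that
\[
\D=\{\mu\in\dd^*\mid \ell_j(\mu)\ge0,\ j=1,\dots,d\},\qquad
\ell_j(\mu)=\langle\mu,X_j\rangle-\lambda_j ,
\]
and choose a quasilattice $Q$ containing them. Let $\pi\colon\R^d\to\dd$ be the
linear surjection with $\pi(e_j)=X_j$, and let $\iota\colon\nn\to\R^d$ be the
inclusion of its kernel. The subgroup $N=\pi^{-1}(Q)/\Z^d$ of $T^d=\R^d/\Z^d$
has Lie algebra $\nn$. It acts on $\C^d$, preserving
$\omega_0=\frac1{2\pi i}\sum_j dz_j\wedge d\bar z_j$, with moment mapping
\[
\Psi=\iota^*\circ\Upsilon,\qquad
\Upsilon(z)=\sum_j(|z_j|^2+\lambda_j)e_j^* .
\]
The space to be stratified is $M=Z/N$, where $Z=\Psi^{-1}(0)$. We write
$p\colon Z\to M$ for the projection.

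We place $M$ in a larger class of spaces. Let $A$ be a finite-dimensional affine
space and $(\ell_j)$ a finite family of affine functions on it. Assume that
$P=\bigcap_j\{\ell_j\ge0\}$ is compact and that all the $\ell_j$ are positive at
some point. For $\mu\in P$ put $I_\mu=\{j\mid\ell_j(\mu)=0\}$. A \emph{face} $F$
is a nonempty set of the form $\{\mu\in P\mid I_\mu=I_F\}$. It is convex, and
open in the affine subspace $\{\ell_j=0,\ j\in I_F\}$. The face with
$I_F=\emptyset$ is the dense set $\Int P$. We write $F\le G$ if
$I_G\subseteq I_F$; the closure of $G$ is the union of the faces $F\le G$.

\begin{defn}[Labelled polytope]\label{labelled}
A \emph{labelling} of $P$ consists of a finite-dimensional vector space $\dd$, a
quasilattice $Q\subset\dd$ and vectors $X_j\in Q$, one for each $\ell_j$, such
that for every face $F$ the space $\dd_F=\Span\{X_j\mid j\in I_F\}$ satisfies
\begin{equation}\label{rank}
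\dim\dd_F=\codim F .
\end{equation}
Put $\dd_\mu=\dd_F$ for $\mu\in F$, and define
\[
M(P)=(P\times\dd)/\!\sim,\qquad
(\mu,x)\sim(\mu',x')\iff \mu=\mu'\ \text{ and }\ x-x'\in Q+\dd_\mu .
\]
The quotient mapping is denoted by $q(\mu,x)=[\mu,x]$, and
$\Phi\colon M(P)\to P$ is the continuous surjection $[\mu,x]\mapsto\mu$. The
group $\dd/Q$ acts on $M(P)$ by translating $x$.
\end{defn}

The normals label $\D$, since in that case $X_j$ is the differential of
$\ell_j$.

\begin{prop}\label{model}
The rule
\[
[\mu,\pi(\theta)]\longmapsto p(\rho(\mu,\theta)),\qquad
\rho(\mu,\theta)=\bigl(\sqrt{\ell_j(\mu)}\,e^{2\pi i\theta_j}\bigr)_{j=1}^d ,
\]
defines a homeomorphism $M(\D)\to M$. It identifies $\Phi$ with the mapping
induced by $(\pi^*)^{-1}\circ\Upsilon$, and the action of $D=\dd/Q$ with that of
$T^d/N$. This action is continuous and effective.
\end{prop}

\begin{proof}
The kernel of $\iota^*$ is the image of the injection $\pi^*$. Hence $z\in Z$ if
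and only if $\Upsilon(z)=\pi^*\mu$ for a unique $\mu=\mu(z)$, that is,
$|z_j|^2=\ell_j(\mu)$ for all $j$. So $\rho$ maps $\D\times\R^d$ onto $Z$. It is
a quotient mapping, since it factors through the compact space $\D\times T^d$.

Two points $(\mu,\theta)$ and $(\mu',\theta')$ have the same image under
$p\circ\rho$ exactly when $\mu=\mu'$ and
\[
\theta-\theta'\in\pi^{-1}(Q)+\Span\{e_j\mid j\in I_\mu\}=\pi^{-1}(Q+\dd_\mu).
\]
Thus $p\circ\rho$ has the same fibres as the quotient mapping
$q\circ(\id\times\pi)$, which gives the homeomorphism. The two identifications
are read off the formula. The action of $\R^d$ on $Z$ descends along the open
surjection $\R^d\times Z\to D\times M$, so $D$ acts continuously. It acts freely
over $\Int\D$, hence effectively.
\end{proof}

\begin{example}\label{ex}
Let $\D\subset(\R^4)^*$ be the product of the square pyramid
$0\le\mu_1,\mu_2\le\mu_3\le1$ with the segment $0\le\mu_4\le1$. Take the normals
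$e_1$, $e_2$, $e_3-e_1$, $e_3-e_2$, $-e_3$, $\pm e_4$, and
$Q=\Z^4+\Z(\alpha,\beta)$ with $\alpha\in\R^3$ and $\beta$ irrational. The edge
$F=\{0\}\times(0,1)$ has codimension three but lies in four facets. We return to
it in Section~\ref{sec:local}.
\end{example}

\section{Notation}\label{sec:notation}

From now on $P$ is any labelled polytope. A face $G$ is \emph{nonsingular} if
$|I_G|=\codim G$, and \emph{singular} otherwise. By \eqref{rank}, $G$ is
nonsingular exactly when the $X_j$, $j\in I_G$, are linearly independent, and
exactly when the $d\ell_j$, $j\in I_G$, are. So every face above a nonsingular
face is nonsingular. To $G$ we attach convex sets $E_G\subseteq S_G\subseteq P$
and a subgroup $K_G\subseteq\dd_G$:
\[
\begin{array}{l|ccc}
 & S_G & E_G & K_G\\ \hline
G\text{ nonsingular} & \{\mu\in P\mid I_\mu\subseteq I_G\} & \Int P &
\sum_{j\in I_G}\Z X_j\\
G\text{ singular} & G & G & \dd_G
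\end{array}
\]
We also put $\G_G=Q/(Q\cap K_G)$, with the discrete topology. For nonsingular
$G$ the set $S_G$ is open in $P$, and in the corner $\{\ell_j\ge0,\ j\in I_G\}$.

Choose a complement $\sss$ of $\dd_G$ in $\dd$. For a nonempty convex open
subset $R$ of $S_G$ define
\begin{equation}\label{chart}
\Ut_G(R)=\{(\mu,z,s)\in R\times\C^{I_G}\times\sss\ \mid\ |z_j|^2=\ell_j(\mu)
\text{ for all }j\in I_G\}.
\end{equation}
This is a submanifold of $A\times\C^{I_G}\times\sss$, diffeomorphic to an open
subset of a Euclidean space. Indeed, let $\eta\colon A\to\R^{\dim G}$ be an
affine mapping that is injective on $G$.
\begin{itemize}
\item If $G$ is nonsingular, then $\eta$ and the $\ell_j$, $j\in I_G$, are
affine coordinates on $A$. So \eqref{chart} is the graph of a smooth function
$\mu(z,\eta)$ over an open set of triples $(z,\eta,s)$. Its dimension is
$\dim P+\dim\dd$.
\item If $G$ is singular, then $z=0$ and $\Ut_G(R)=R\times\sss$, with
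coordinates $(\eta,s)$. Its dimension is $\dim P+\dim\dd-2\codim G$.
\end{itemize}
The group $\dd$ acts smoothly on $\Ut_G(R)$: the vector
$x=\sum_{j\in I_G}\theta_jX_j+s_0$, with $s_0\in\sss$, acts by
\[
x\cdot(\mu,z,s)=\bigl(\mu,\ (e^{2\pi i\theta_j}z_j)_j,\ s+s_0\bigr).
\]
For singular $G$ the $\theta_j$ are not unique, but this does not matter since
$z=0$. The subgroup $K_G$ acts trivially, so $\G_G$ acts. Finally, define the
$\dd$-equivariant surjection
\[
\kappa_G\colon R\times\dd\to\Ut_G(R),\qquad
\kappa_G(\mu,x)=x\cdot\bigl(\mu,\ (\sqrt{\ell_j(\mu)})_{j},\ 0\bigr).
\]
It gives polar coordinates on $z$ when $G$ is nonsingular, and is a linear
projection in $x$ when $G$ is singular. In both cases
\begin{equation}\label{fibres}
\kappa_G(\mu,x)=\kappa_G(\mu',x')\iff\mu=\mu'\ \text{ and }\ x-x'\in K_G+\dd_\mu ,
\end{equation}
and the restriction of $\kappa_G$ to $(R\cap E_G)\times\dd$ is a submersion with
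dense image.

\section{The strata}\label{sec:strata}

Let $P_{\rm reg}$ be the union of the nonsingular faces. The pieces of $M(P)$
are
\[
\T_{\rm reg}=\Phi^{-1}(P_{\rm reg}),\qquad
\T_F=\Phi^{-1}(F)\quad\text{for $F$ singular}.
\]
For $P=\D$ these are the pieces of \cite{battaglia}.

\begin{thm}[Quasifold structure]\label{pieces}
The space $M(P)$ is compact, and these pieces decompose it by quasifolds. The
regular piece has dimension $m=\dim P+\dim\dd$, and $\T_F$ has dimension
$m-2\codim F$.
\end{thm}

We first show that the sets \eqref{chart} give charts, and then compare them.

\begin{lemma}[Charts]\label{charts}
The rule $\kappa_G(\mu,x)\mapsto[\mu,x]$ induces a homeomorphism
$\Ut_G(R)/\G_G\to\Phi^{-1}(R)$. The manifold $\Ut_G(R)$ is connected, and it is
contractible if $R$ meets $G$. The points with trivial stabilizer in $\G_G$ form
a connected dense set, which is all of $\Ut_G(R)$ if $G$ is singular.
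\end{lemma}

\begin{proof}
The mapping $\kappa_G$ is a quotient mapping. For singular $G$ it is open. For
nonsingular $G$ it is the covering $R\times\dd\to R\times T^{I_G}\times\sss$
followed by a proper surjection, the torus $T^{I_G}$ being compact. Hence
$R\times\dd\to\Ut_G(R)/\G_G$ is a quotient mapping. So is
$q\colon R\times\dd\to\Phi^{-1}(R)$, because $R$ is locally closed in $P$. They
have the same fibres by \eqref{fibres}, since $Q+K_G+\dd_\mu=Q+\dd_\mu$ for
$\mu\in S_G$. This gives the homeomorphism.

For $\mu\in E_G$ we have $\dd_\mu\subseteq K_G$. By \eqref{fibres}, $\G_G$
therefore acts freely on $\kappa_G((R\cap E_G)\times\dd)$. This set is connected
and dense, and so is every set containing it. For singular $G$ it is the whole
manifold. Finally, if $\mu_0\in R\cap G$, then
\[
(\mu,z,s)\longmapsto\bigl(\mu_0+t(\mu-\mu_0),\ \sqrt t\,z,\ ts\bigr),
\qquad 0\le t\le1,
\]
is a contraction of $\Ut_G(R)$.
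\end{proof}

\begin{lemma}[Comparison]\label{compare}
Let $G\le H$ be equal or both nonsingular, and let $R$ be nonempty, convex and
open in $S_H$. For any choice of the two complements, there is a smooth covering
$c\colon\Ut_H(R)\to\Ut_G(R)$ with $c\circ\kappa_H=\kappa_G$.
\end{lemma}

\begin{proof}
Put $J=I_G\setminus I_H$. The functions $\ell_j$, $j\in J$, are positive on $R$,
so
\[
c(\mu,z,s)=s\cdot\Bigl(\mu,\ \bigl(z,(\sqrt{\ell_j(\mu)})_{j\in J}\bigr),\ 0\Bigr)
\]
is smooth, and it satisfies $c\circ\kappa_H=\kappa_G$. If $G=H$, exchanging the
two complements gives a smooth inverse. So the complements may be changed at
will, and for $G<H$ we may assume $\sss_H=\sss_G\oplus\Span\{X_j\mid j\in J\}$.
Then $c$ only replaces the real coordinate $\theta_j$ along $X_j$ by
$z_j=\sqrt{\ell_j(\mu)}\,e^{2\pi i\theta_j}$, for each $j\in J$. This is a
covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pieces}]
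\emph{The atlas.} By Lemma~\ref{charts}, each $\Ut_G(R)/\G_G$ with
$R\cap G\neq\emptyset$ is a chart on the piece containing $\Phi^{-1}(G)$. We
take all these charts; those with $R=S_G$ already cover the pieces.

Consider two of them on the same piece, given by $(G_1,R_1)$ and $(G_2,R_2)$,
with $R=R_1\cap R_2\ne\emptyset$. Let $H$ be the face containing the midpoint of
a point of $G_1$ and a point of $G_2$. Then $I_H=I_{G_1}\cap I_{G_2}$, so
$S_H=S_{G_1}\cap S_{G_2}$, and $R$ is convex and open in $S_H$. In the $i$-th
chart the overlap is $\Ut_{G_i}(R)/\G_{G_i}$, a submodel by Lemma~\ref{charts}.
By Lemma~\ref{compare}, the connected manifold $\Ut_H(R)$ covers both
$\Ut_{G_i}(R)$, compatibly with the projections to $\Phi^{-1}(R)$. Its universal
cover is thus the universal cover of both, and the change of charts lifts to the
identity. Hence each piece is a quasifold, of the dimension found in
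Section~\ref{sec:notation}.

\emph{The decomposition.} Since $Q$ contains a basis of $\dd$, there is a
compact set $C$ with $C+Q=\dd$. So $M(P)=q(P\times C)$ is compact. For any
$S\subseteq P$ we have $\Phi^{-1}(S)=q(S\times\dd)$. This set is connected if
$S$ is, and locally closed if $S$ is. Its closure is $\Phi^{-1}(\overline S)$,
by continuity of $q$ and $\Phi$. It therefore suffices to check the topological
conditions of Definition~\ref{decomp} in $P$. There they hold: the singular
faces are convex and locally closed, the closure of each is the union of the
faces below it, all of them singular, and $P_{\rm reg}$ is open and contains the
connected dense set $\Int P$.
\end{proof}

For the rest of this section $P=\D$ and $M(\D)=M$. The pieces then have
dimensions $2n$ and $2\dim F$.

\begin{thm}[Symplectic structure]\label{symplectic}
For each piece $\T$, the set $p^{-1}(\T)$ is a submanifold of $\C^d$, the
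mapping $p\colon p^{-1}(\T)\to\T$ is smooth, and $\T$ has a symplectic form
whose pull-back by $p$ is the restriction of $\omega_0$.
\end{thm}

\begin{proof}
\emph{The form.} Fix a face $G$, write $I=I_G$, and choose a basis $(Y_k)$ of
$\sss$, with coordinates $s_k$. The directions tangent to $G$ form the
annihilator of $\dd_G$, so we may take $\eta_k=\langle\mu,Y_k\rangle$ in
Section~\ref{sec:notation}. In the coordinates of that section the form
\[
\omega_G=\frac1{2\pi i}\sum_{j\in I}dz_j\wedge d\bar z_j+\sum_k ds_k\wedge d\eta_k
\]
on $\Ut_G(R)$ is constant, symplectic and $\dd$-invariant. (The first sum
vanishes when $G$ is singular.) Let $\Omega=\sum_a dx_a\wedge d\mu_a$ on
$\dd^*\times\dd$, in dual linear coordinates. The substitution
$z_j=\sqrt{\ell_j}\,e^{2\pi i\theta_j}$ turns
$\frac1{2\pi i}dz_j\wedge d\bar z_j$ into $d\theta_j\wedge d\ell_j$. Since
$d\ell_j=d\langle\mu,X_j\rangle$, we obtain
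\begin{equation}\label{omega}
\kappa_G^*\omega_G=\Omega\ \text{ on }(R\cap E_G)\times\dd,\qquad
\rho^*\omega_0=(\id\times\pi)^*\Omega\ \text{ on }E_G\times\R^d .
\end{equation}
A form is determined by its pull-back under a submersion with dense image. So
the first identity gives $c^*\omega_G=\omega_H$ in Lemma~\ref{compare}, and the
$\omega_G$ define a symplectic form on each piece.

\emph{Its pull-back.} The sets $Z_G=\{z\in Z\mid\mu(z)\in S_G\}$ with
$\Phi^{-1}(G)\subseteq\T$ form an open cover of $p^{-1}(\T)$. Write
$z_I=(z_j)_{j\in I}$. The mapping
\[
z\longmapsto\bigl((\mu(z),z_I,0),\ (z_j/|z_j|)_{j\notin I}\bigr)
\]
is a bijection from $Z_G$ onto the product of the submanifold $\{s=0\}$ of
$\Ut_G(S_G)$ with a torus. Both it and its inverse are restrictions of smooth
mappings on ambient open sets, so $Z_G$ is a submanifold of $\C^d$.

Locally on $Z_G$ choose smooth functions $\vartheta_j$, $j\notin I$, with
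$z_j=|z_j|e^{2\pi i\vartheta_j}$, and set
\[
\tilde p(z)=\Bigl(\sum_{j\notin I}\vartheta_j(z)X_j\Bigr)\cdot(\mu(z),z_I,0).
\]
Then $\tilde p(\rho(\mu,\theta))=\kappa_G(\mu,\pi(\theta)+y)$ with $y\in Q$
locally constant. Hence $\tilde p$ is a smooth lift of $p$, and \eqref{omega}
gives $\rho^*\tilde p^*\omega_G=\rho^*\omega_0$ over $E_G$. As
$\rho\colon E_G\times\R^d\to Z_G$ is a submersion with dense image,
$\tilde p^*\omega_G=\omega_0$.
\end{proof}

\begin{thm}[Quasitorus action]\label{action}
The action of $D$ on each piece of $M$ is smooth and Hamiltonian, and the
restriction of $\Phi$ is a moment mapping for it.
\end{thm}

\begin{proof}
In each chart the action lifts to the smooth action of $\dd$ on $\Ut_G(R)$,
which preserves $\omega_G$. The mapping $\Phi$ lifts to the smooth invariant
mapping $(\mu,z,s)\mapsto\mu$. For $X\in\dd$ we have
$\iota_X\Omega=d\langle\mu,X\rangle$. Since $\kappa_G$ is equivariant,
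\eqref{omega} gives $\iota_X\omega_G=d\langle\mu,X\rangle$.
\end{proof}

\section{The strata: local structure}\label{sec:local}

Let $P$ again be any labelled polytope, $F$ a singular face and $\mu_0\in F$.
Take $\mu_0$ as the origin of $A$. The $\ell_j$, $j\in I_F$, become linear, and
their common kernel $A_F$ is the span of $F$. Choose a complement $W$ of $A_F$,
put $\sigma=\sum_{j\in I_F}\ell_j$, and for $\varepsilon>0$ define
\[
A'=\{\xi\in W\mid\sigma(\xi)=\varepsilon\},\qquad
P'=\{\xi\in A'\mid\ell_j(\xi)\ge0\text{ for }j\in I_F\}.
\]
The mapping $(\ell_j)_{j\in I_F}$ is injective on $W$, so $P'$ is compact, and
it shrinks to $0$ with $\varepsilon$. Choose $\varepsilon$ and a convex open
neighbourhood $V$ of $0$ in $F$ so small that the $\ell_j$, $j\notin I_F$, are
positive on $V+[0,1]P'$. In particular $P'\subset P$.

If $v\in A_F$, $w\in W$ and $v+w\in P$, then either $w=0$, or $\sigma(w)>0$ and
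$w$ is a positive multiple of a point of $P'$. Hence
\[
O=V+[0,1)P'=\{v+w\in P\mid v\in V,\ w\in W,\ \sigma(w)<\varepsilon\}
\]
is a convex open neighbourhood of $\mu_0$ in $P$. For $v\in V$, $\xi\in P'$ and
$0<t<1$,
\begin{equation}\label{scale}
\ell_j(v+t\xi)=t\,\ell_j(\xi)\quad(j\in I_F),\qquad
I_{v+t\xi}=I_\xi\subsetneq I_F .
\end{equation}

\begin{lemma}[The link]\label{link}
The vector space $\dd_F$, the group $Q\cap\dd_F$ and the vectors $X_j$,
$j\in I_F$, label $P'$. The faces of $P'$ are the sets $G'=G\cap P'$ with $G>F$,
and $G'$ is singular if and only if $G$ is. The space $L=M(P')$ is compact and
decomposed by quasifolds, and $\dim L=\dim M(P)-\dim\T_F-1$.
\end{lemma}

\begin{proof}
Every face $G>F$ has $\mu_0$ in its closure, so it meets $O\setminus V$. By
\eqref{scale} it meets $P'$, and no other face does. This describes the faces of
$P'$. Taking $G=\Int P$ gives a point of $P'$ where all $\ell_j$ are positive.

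The mapping $(v,t,\xi)\mapsto v+t\xi$ is a diffeomorphism of
$V\times(0,1)\times A'$ onto an open subset of $A$, and it takes
$V\times(0,1)\times G'$ onto $G\cap O$. So the codimension of $G'$ in $A'$ equals
that of $G$ in $A$. Since $I_{G'}=I_G$, condition \eqref{rank} holds for $P'$,
and singular faces correspond. The group $Q\cap\dd_F$ is finitely generated and
contains the $X_j$, $j\in I_F$, so it is a quasilattice in $\dd_F$. Now
Theorem~\ref{pieces} applies to $P'$, and gives
$\dim L=(\codim F-1)+\codim F$, which is the stated number.
\end{proof}

\begin{lemma}[Local structure]\label{local}
Condition {\rm(i)} of Definition~\ref{strat} holds at every point of
$\Phi^{-1}(\mu_0)$, with $U=\Phi^{-1}(O)$, $B=\Phi^{-1}(V)$ and $L=M(P')$.
\end{lemma}

\begin{proof}
\emph{(a) The twisted product.} Write $\dd=\sss\oplus\dd_F$, and $y=y'+y''$
accordingly. By Lemma~\ref{charts}, $B=\Bt/\G$ is a chart of $\T_F$, where
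$\Bt=V\times\sss$ and $\G=Q/(Q\cap\dd_F)$ acts freely. An element $y\in Q$ acts
on $\Bt$ by $(v,s)\mapsto(v,s+y')$. Let it act on $L$ by
$[\xi,x]\mapsto[\xi,x+y'']$. This preserves each piece and is trivial for
$y\in Q\cap\dd_F$, so it is an action of $\G$.

\emph{(b) The homeomorphism.} On the space
$V\times\sss\times[0,1)\times P'\times\dd_F$ consider the natural projection $f$
onto $(\Bt\times C(L))/\G$, and the mapping
\[
g(v,s,t,\xi,x)=[v+t\xi,\ s+x]\in U .
\]
Both are quotient mappings. For $f$ this follows from Remark~\ref{top}(c),
because $[0,1)$ and $\Bt$ are locally compact Hausdorff. For $g$, the surjection
$V\times[0,1)\times P'\to O$ is proper, since $v$ and $t$ depend continuously on
$v+t\xi$ and $P'$ is compact. Multiply it by the isomorphism
$\sss\times\dd_F\to\dd$, and compose with $q\colon O\times\dd\to U$.

Take two points $(v_i,s_i,t_i,\xi_i,x_i)$, $i=1,2$. If either $f$ or $g$
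identifies them, then $v_1=v_2$ and $t_1=t_2$, and $\xi_1=\xi_2$ unless $t_1=0$.
Assume these equalities and put $\mu=v_1+t_1\xi_1$. Then $\dd_\mu$ equals
$\dd_F$ if $t_1=0$, and equals $\dd_{\xi_1}\subseteq\dd_F$ otherwise. The
mapping $g$ identifies the two points if and only if
\[
(s_1-s_2)+(x_1-x_2)\in Q+\dd_\mu .
\]
The mapping $f$ identifies them if and only if, for some $y\in Q$,
\[
s_1-s_2=y'\qquad\text{and}\qquad x_1-x_2\in y''+(Q\cap\dd_F)+\dd_\mu .
\]
The second condition implies the first by addition, and the first implies the
second by taking components in $\sss\oplus\dd_F$. So there is a homeomorphism
$h\colon(\Bt\times C(L))/\G\to U$ with $h\circ f=g$. It is the identity on $B$,
and it matches the remaining pieces by \eqref{scale} and Lemma~\ref{link}.

\emph{(c) Smoothness.} Let $G>F$, and let $\mathcal L$ be the piece of $L$ lying
over $G'$. Form its chart $\Ut_{G'}=\Ut_{G'}(S_{G'})$ using a complement $\sss'$
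of $\dd_G$ in $\dd_F$. The group $\dd=\sss\oplus\dd_F$ acts on
$\Bt\times(0,1)\times\Ut_{G'}$, and its subgroup $Q$ acts through $\G_G$.
Dividing by $Q\cap\dd_F$ gives a product chart of
$\Bt\times(0,1)\times\mathcal L$, on which $Q$ induces the action of $\G$
from~(a). Thus the natural charts of $(\Bt\times(0,1)\times\mathcal L)/\G$ are
the quotients $(\Bt\times(0,1)\times\Ut_{G'})/\G_G$.

On the side of $U$, the set $R=O\cap S_G=V+(0,1)S_{G'}$ is convex, open in
$S_G$, and meets $G$. With the complement $\sss\oplus\sss'$ it gives a chart
$\Ut_G(R)/\G_G$ of the atlas in Theorem~\ref{pieces}. By \eqref{scale},
\[
\tilde h\colon\Bt\times(0,1)\times\Ut_{G'}\to\Ut_G(R),\qquad
\bigl(v,s,t,(\xi,z,s')\bigr)\longmapsto\bigl(v+t\xi,\ \sqrt t\,z,\ s+s'\bigr),
\]
is a $\dd$-equivariant bijection. It is a diffeomorphism, because $t>0$ and
$(v,t,\xi)$ depends smoothly on $v+t\xi$. It lifts $h$, because it takes
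$(v,s,t,\kappa_{G'}(\xi,x))$ to $\kappa_G(v+t\xi,s+x)$. Hence $h$ carries the
natural charts to charts of the pieces of $M(P)$. In particular they are models
and are mutually compatible. So the pieces of the twisted product are
quasifolds, and $h$ is a diffeomorphism on each.
\end{proof}

\begin{thm}\label{main}
For every labelled polytope $P$, the decomposition of $M(P)$ is a stratification
by quasifolds.

In particular, let $\D\subset\dd^*$ be any $n$-dimensional convex polytope, with
any choice of inward normals and of a quasilattice $Q$ containing them. Then
$M=\Psi^{-1}(0)/N$ is a compact $2n$-dimensional space stratified by quasifolds,
and each stratum has the symplectic form induced by reduction from $\C^d$. The
quasitorus $D=\dd/Q$ acts continuously and effectively on $M$. The mapping
$\Phi\colon M\to\dd^*$ is continuous with image $\D$. On each stratum the action
is smooth and Hamiltonian, with moment mapping $\Phi$.
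\end{thm}

\begin{proof}
We use induction on $\dim P$. If $\dim P=0$ there is no singular face. In
general, Theorem~\ref{pieces} gives the decomposition, and Lemmas~\ref{link}
and~\ref{local} give condition (i) of Definition~\ref{strat}. Each link is
$M(P')$ for a labelled polytope with $\dim P'=\codim F-1<\dim P$, so condition
(ii) is the induction hypothesis. The statements about $M$ now follow from
Proposition~\ref{model} and Theorems~\ref{symplectic} and~\ref{action}.
\end{proof}

\begin{remark}
If $Q$ is a lattice, then $Q\cap\dd_F$ is a direct summand of $Q$, and we may
take for $\sss$ the span of a complementary summand. Then $y''\in Q$ for all
$y\in Q$, so $\G$ acts trivially on $L$. The stratum $\T_F$ is a manifold and
$U\cong B\times C(L)$, which is the classical local triviality.
\end{remark}

\medskip\noindent\textbf{Example~\ref{ex} continued.}
The singular faces are the edge $F$ and its two endpoints. Since $\beta$ is
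irrational, $Q\cap\dd_F=\Z^3$ in $\dd_F=\R^3$. The polytope $P'$ is a square,
and any two adjacent labels extend to a basis of $\Z^3$. So the link $L$ is an
ordinary $5$-manifold with an action of $T^3$. Nonrationality appears in the
twisting. Take $\sss=\R e_4$. The element $a+b\beta$ of $\G\cong\Z+\beta\Z$
translates $\sss$ by $a+b\beta$, and acts on $L$ as $b\alpha\in T^3$.

At the vertex $0$, the polytope $P'$ is a square pyramid labelled in
$(\R^4,Q)$. The link has dimension $7$ and a single singular stratum,
$\R/(\Z+\beta\Z)$, which lies over the apex. Slicing once more returns the
labelled square, so the link of this stratum is again $L$.

\end{document}
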